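\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The minimax regret of logistic bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

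\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of logistic bandits, up to powers of $\log n$, for every dimension $d\ge3$, parameter norm $b\ge1$ and horizon $n$. It equals $\min\{n,\,d\sqrt n+d^2\sigma(d,b)\}$, where $\sigma$ is explicit, of order $e^{b/2}$ in high dimension and of order $b^{(d-2)/2}$ in fixed dimension. Earlier bounds have $e^b$ in its place. The upper bound comes from a dimension-free, instance-adaptive algorithm. In Hilbert spaces it replaces $e^b$ by $\sqrt{e^b\nu_\star}+b$, where $\nu_\star$ is the logistic variance of the best arm. For Mat\'ern kernels it attains the minimax rate, with no exponential dependence on $b$.
\end{abstract}

\section{Introduction}

Fix a compact set of arms $\cX$ in the closed unit ball of a separable Hilbert space $\cH$, a horizon $n\ge2$ and a radius $b\ge1$, all known to the learner. Write
\[
  \mu(z)=\frac{1}{1+e^{-z}},\qquad \rV(z)=\mu'(z)=\mu(z)(1-\mu(z)),\qquad \kappa=e^b .
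\]
In round $t$ the learner pulls an arm $X_t\in\cX$ and is paid $Y_t\in[0,1]$. Given the past and $X_t$, the reward has mean $p(X_t)$, where
\[
  p(x)=\mu(\ip{f^\star}{x})\quad\text{for an unknown $f^\star\in\cH$ with $\norm{f^\star}\le b$.}
\]
We call $\ip{f^\star}{x}$ the \emph{logit} of $x$. Let $x^\star$ be an arm with the largest logit $z_\star$, and put
\[
  \mu_\star=\mu(z_\star),\qquad \nu_\star=\rV(z_\star),\qquad
  \mu_{\min}=\min_{x\in\cX}p(x),\qquad R_n=\sum_{t=1}^n\bigl(\mu_\star-p(X_t)\bigr).
\]
Known bounds on $R_n$ have the form $\gamma\sqrt{\nu_\star n}+\kappa\gamma^2$, where $\gamma$ is the dimension or an information gain \citep{abeille2021,akhavan2025,metelli2025}. The second term is exponential in $b$, and \citet{abeille2021} raised the question of its nature and of whether it can be improved. We find its true worst-case size, relate it to a geometric quantity attached to the arm set, and also sharpen the first term for kernels. Throughout, $\lesssim$ hides a universal constant unless we say otherwise.

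\section{Regret results}

Let $\mathfrak R_n(d,b)$ be the supremum, over compact subsets $\cX$ of the unit ball of $\R^d$, of the minimax value of $\E R_n$ on $\cX$. For $U$ uniform on the unit sphere of $\R^m$, $m\ge2$, define
\[
  h_m(\lambda)=\E\, e^{\lambda(U_1-1)},\qquad\text{and let}\qquad \sigma(d,b)=\frac{1}{h_{d-1}(b/2)} .
\]

\begin{theorem}[Minimax regret]\label{thm:minimax}
For all $d\ge3$, $b\ge1$ and $n\ge2$,
\[
  \frac{r_n}{\log^4n}\;\lesssim\;\mathfrak R_n(d,b)\;\lesssim\; r_n\log^8n,
  \qquad\text{where}\qquad r_n=\min\bigl\{n,\ d\sqrt n+d^2\sigma(d,b)\bigr\}.
\]
\end{theorem}

Jensen's inequality and the standard bound $\E e^{\lambda U_1}\le e^{\lambda^2/(2m)}$ give
\begin{equation}\label{eq:sigma}
  e^{b/2-b^2/(8(d-1))}\le\sigma(d,b)\le e^{b/2}.
\end{equation}
So for $d\ge b^2$ the additive term is of order $\sqrt\kappa\,d^2$. For fixed $d$, Laplace's method shows that $\sigma(d,b)$ grows like $b^{(d-2)/2}$.

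The upper bound follows from a dimension-free result, which involves two quantities. The first measures the cost of estimation. It is an eluder-type dimension \citep{russo2013}, and we bound it by the information gain in Section~\ref{sec:applications}.

\begin{definition}[Design dimension]
Let $\eps\in(0,1/2]$. A sequence $x_1,\dots,x_m$ \emph{$\eps$-covers} $x$ if
\[
  \ip{x}{W^{-1}x}\le1,\qquad\text{where}\qquad W=\eta^2I+\sum_{i=1}^m x_i\otimes x_i,\qquad \eta=\frac{\eps}{2b}.
\]
Let $D(\eps)$ be the greatest length of a sequence in $\cX$ no term of which is $\eps$-covered by its predecessors, or $1$ if this is larger. When $\cX$ has $K$ elements, put
\[
  \Lambda(\eps)=D(\eps)\bigl(\min\{D(\eps),\log K\}+\log n\bigr).
\]
\end{definition}

Both $D$ and $\Lambda$ are nonincreasing. The second quantity measures the cost of obtaining a first nonzero reward.

\begin{definition}[Search number]
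For a nonempty compact subset $\cU$ of the unit ball and $z\in\R$, let
\[
  q(\cU,z)=\sup_{\pi}\ \inf\Bigl\{\int\mu(\ip fx)\,\pi(dx)\colon \norm f\le b,\ \max_{x\in\cU}\ip fx\ge z\Bigr\},
  \qquad S(\cU,z)=\frac{\mu(z)}{q(\cU,z)},
\]
where $\pi$ ranges over probability measures on $\cU$ and $\inf\emptyset=1$. For finite $\cX$, let $S_\cX(z)$ be the maximum of $S(\cU,z)$ over nonempty sets of the form $\cU=\{x\in\cX\colon\ip{x}{Ax}>1\}$, with $A$ bounded and positive semidefinite.
\end{definition}

\begin{theorem}[Dimension-free upper bound]\label{thm:upper}
Let $\cX$ have $K\ge2$ elements. The algorithm of Appendix~\ref{app:upper} satisfies, for every instance and every $\eps\in(0,1/2]$,
\[
  \E R_n\lesssim \nu_\star n\eps+\frac{\Lambda(\eps)}{\eps}+S_\star\Lambda(1/2)\log n,
  \qquad\text{where}\qquad S_\star=\min\Bigl\{S_\cX(z_\star-2),\frac{\mu_\star}{\mu_{\min}}\Bigr\}.
\]
\end{theorem}

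For an infinite arm set, we run the algorithm on a $1/(bn)$-net contained in $\cX$. This adds at most $1$ to the regret and changes $\nu_\star$ by at most a factor $e$. The search number is controlled as follows, with $z_-=\max\{0,-z\}$.

\begin{proposition}[Size of the search number]\label{prop:search}
Let $\cX$ be finite and $z\le b$.
\begin{enumerate}[label=(\roman*),nosep]
  \item In any Hilbert space, $S_\cX(z)\le2\sqrt{\kappa\rV(z)}+8b$.
  \item If $\cX=-\cX$, then $S_\cX(z)\le2$.
  \item If every subset of $\cX$ with pairwise distances above $1/b$ has at most $P$ elements, then $S_\cX(z)\le eP$.
  \item If $\cH=\R^d$ with $d\ge3$, then $S_\cX(z)\lesssim d^{3/2}(1+z_-)\log(eb)\,\sigma(d,b)$.
\end{enumerate}
\end{proposition}

The next result shows that the search number is a real obstruction, and that the dependence on $\nu_\star$ is correct in both terms.

\begin{theorem}[Lower bounds]\label{thm:lower}
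Let the rewards be Bernoulli.
\begin{enumerate}[label=(\alph*),nosep]
  \item If $S(\cU,z)\ge8$, then every algorithm for the arm set $\cU$ has an instance with $z_\star\ge z$ and
  \[ \E R_n\gtrsim\min\{\mu(z)n,\ S(\cU,z)\}. \]
  \item If $d\ge3$ and $|z|\le b-1$, there is an arm set in $\R^d$ on which every algorithm has an instance with $|z_\star-z|\le1$ and
  \[ \E R_n\gtrsim\min\bigl\{\rV(z)n,\ d\sqrt{\rV(z)n}\bigr\}. \]
  \item If $d\ge400b^2+1$ and $4-b\le z\le b$, the statement of (b) holds with the bound
  \[ \E R_n\gtrsim\min\bigl\{\mu(z)n,\ b^{-4}d^2\sqrt{\kappa\rV(z)}\bigr\}. \]
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

We replace each reward $Y_t$ by a Bernoulli variable with mean $Y_t$, and so treat rewards as Bernoulli from now on. The first observation is that the logit of an arm can be observed with additive noise of a fixed law.

A \emph{latent draw} at $x$ is the following procedure. Pull $x$ until both a $0$ and a $1$ have been seen. Label the $i$-th pull with the $i$-th point of an independent unit-rate Poisson process. Return $\log(T_0/T_1)$, where $T_0$ and $T_1$ are the labels of the first $0$ and the first $1$.

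\begin{lemma}[Latent draws]\label{lem:latent}
Conditionally on the past, a latent draw at $x$ returns $\ip{f^\star}{x}+\xi$, where $\xi$ is standard logistic. In particular, $\E e^{t\xi}\le e^{2t^2}$ for $|t|\le1/2$. The draw uses at most $1/\rV(\ip{f^\star}{x})$ pulls in expectation.
\end{lemma}

\begin{proof}
Write $p=p(x)$. By Poisson thinning, $T_1=E_1/p$ and $T_0=E_0/(1-p)$ for independent standard exponentials $E_0,E_1$. The output is thus $\log\frac{p}{1-p}+\log(E_0/E_1)$. For $|t|<1$ we have $\log\E e^{t\xi}=\log\frac{\pi t}{\sin\pi t}$, a power series in $t^2$ with positive coefficients and no constant term. For $|t|\le1/2$ it is therefore at most $4t^2\log(\pi/2)\le2t^2$. The expected number of pulls is $1+\frac{p}{1-p}+\frac{1-p}{p}=\frac1{p(1-p)}-1$.
\end{proof}

If the logit of $x$ is $z_\star-g$ with $g\le2$, a latent draw at $x$ has expected regret of order $g$ and lasts about $1/\nu_\star$ rounds. Once only such arms remain, the problem is a linear bandit with about $\nu_\star n$ rounds, and phased elimination gives the first two terms of Theorem~\ref{thm:upper}.

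The difficulty is to reach that point, since a latent draw at a poor arm can last $\kappa$ rounds. We therefore measure an arm only after it has paid a reward. Let $\cU$ be the set of arms not covered by the current design. We pull arms at random from $\cU$, and add the first one that pays to the design. If none pays for a long time, then $\cU$ contains no good arm. An arm is selected with probability $p(x)$ and then costs about $1/p(x)$ rounds per draw, and these two factors cancel.

It remains to choose the sampling distribution. Let its mean $\bar x$ be the point of least norm in the convex hull of $\cU$. Then $\ip{x}{\bar x}\ge\norm{\bar x}^2$ for all $x\in\cU$, and so $\norm{\bar x-x/2}^2\le\norm{x}^2/4\le1/4$. Hence
\begin{equation}\label{eq:minnorm}
  \ip{f}{\bar x}\ge\frac{\ip fx-b}{2}\qquad\text{for all $x\in\cU$ and $\norm f\le b$.}
\end{equation}
If $\cU$ contains an arm with logit $0$, the average logit is thus at least $-b/2$. This is the source of $\sqrt\kappa$. To obtain $\sigma(d,b)$, we map each pair of a parameter and a good arm for it to an arc of the sphere, and use that the uniform measure minimises Gaussian energy there.

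The lower bounds use arms on a sphere of codimension two. For the factor $d^2$, we show that log-concavity of the posterior forces its mean to move slowly.

\subsection{Comparison with known regret bounds}

In $\R^d$, and up to logarithms and powers of $b$, \citet{faury2020} proved the bound $d\sqrt n+\kappa d^2$. \citet{abeille2021} improved this to $d\sqrt{\nu_\star n}+\kappa_\cX d^2$, where $\kappa_\cX=\max_x1/\rV(\ip{f^\star}{x})$ can be of order $\kappa$. They showed that the first term is optimal on the sphere, and removed $\kappa_\cX$ for the ball and for arm sets with few poor arms. Later work improves the computational cost, the powers of $b$ and the generality \citep{faury2022,lee2024,bakhtiari2025}, but keeps an additive term of order $\kappa$ in the worst case. Up to logarithms, Theorem~\ref{thm:upper} and Proposition~\ref{prop:search} give
\[
  \E R_n\lesssim d\sqrt{\nu_\star n}+d^2\min\{\sqrt{\kappa\nu_\star}+b,\ \kappa_\cX\}.
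\]
By Theorem~\ref{thm:lower}(c), the factor $d^2\sqrt{\kappa\nu_\star}$ cannot be improved in high dimension by more than a power of $b=\log\kappa$. For $K$ arms in $\R^d$, \citet{mason2022} obtained the leading term $\sqrt{\nu_\star nd\log K}$ by experimental design, after a warm-up whose cost depends on $\kappa$ in general.

In Hilbert spaces, \citet{akhavan2025} and \citet{metelli2025} analyse optimistic algorithms through dimension-free Bernstein inequalities. Their leading terms are linear in the information gain, and their additive terms contain $e^b$. Sharper concentration, such as that of \citet{janz2026}, changes the confidence radius in this analysis but leaves the factor $e^b$ in place. Section~\ref{sec:applications} improves both terms.

Our results have some limitations. They concern the expected regret, a known horizon and a fixed arm set, whereas several of the bounds above are anytime, hold with high probability or allow changing arm sets. For an individual arm set, Theorem~\ref{thm:lower}(a) applies to a subset $\cU$ of $\cX$, and leaves a gap of $\Lambda(1/2)\log n$ to the additive term of Theorem~\ref{thm:upper}.

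\subsection{Related work}

The constant $\kappa$ goes back to \citet{filippi2010}. \citet{dong2019} showed that logistic bandits with a steep link can hide one good arm among exponentially many poor ones, and \citet{bakhtiari2025} used arm sets of this kind to bound the eluder dimension from below. Our hard arm set follows the same idea. Lower bounds on the burn-in of nonlinear bandits with Gaussian noise were developed by \citet{rajaraman2024}. The search number is a relative of the fractional covering number of \citet{chen2024} and the maximin volume of \citet{hanneke2025}.

Lemma~\ref{lem:latent} belongs to the theory of inverse binomial sampling \citep{degroot1959}. \citet{mendo2025} estimates log-odds in this way, and \citet{huber2017} uses exponential clocks to make the error law independent of $p$. The sum of an arm and a rescaled parameter, used in Appendix~\ref{app:search}, is the transformation of \citet{minty1962}. Elimination with fixed-design confidence intervals gives a square-root dependence on the information gain under additive noise \citep{valko2013,li2022}, and our second stage is of that type. For kernel bandits with pairwise preferences, a different feedback model, see \citet{kayal2025} and \citet{benyahmed2026}.

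\section{Applications to Hilbert-armed and kernel bandits}\label{sec:applications}

\subsection{Regret in terms of the information gain}

For a positive finite-rank operator $A$, write $\gamma(A)=\frac12\log\det(I+A)$.

\begin{corollary}[Hilbert-armed logistic bandits]\label{cor:hilbert}
Let $\cX$ have $K$ elements. For $\rho\ge1$, put
\[
  \Gamma=1\vee\max_{x_1,\dots,x_n\in\cX}\gamma\Bigl(\frac{b^2}{\rho}\sum_{i=1}^nx_i\otimes x_i\Bigr),
  \qquad \Lambda_\rho=\Gamma\bigl(\rho+\min\{\Gamma,\log K\}+\log n\bigr).
\]
The algorithm of Theorem~\ref{thm:upper} satisfies, for all $\rho\ge1$ at once,
\[
  \E R_n\lesssim\sqrt{\nu_\star n\Lambda_\rho}+\bigl(\sqrt{\kappa\nu_\star}+b\bigr)\Lambda_\rho\log n .
\]
If $\cX=-\cX$, the factor $\sqrt{\kappa\nu_\star}+b$ may be replaced by $1$.
\end{corollary}

With $\rho=1$, the leading term is $\sqrt{\nu_\star n\Gamma\log(Kn)}$. Since $\min\{\Gamma,\log K\}\le\Gamma$, the corollary also applies to every compact arm set, whatever the size of its nets. The displayed bound remains true if the algorithm always samples from the least-norm distribution of \eqref{eq:minnorm}. That version needs only linear algebra and convex quadratic programmes in the Gram matrix.

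\subsection{Mat\'ern kernels}

Let $\mathsf k$ be a Mat\'ern kernel on $[0,1]^d$ with smoothness $\alpha>0$ and $\mathsf k(t,t)=1$. Take $\cH$ to be its reproducing kernel Hilbert space and $\cX=\{\mathsf k(t,\cdot)\colon t\in[0,1]^d\}$. In this subsection, all constants may depend on the kernel and on $d$.

\begin{corollary}[Minimax rate for Mat\'ern kernels]\label{cor:matern}
There are constants $c,C>0$ such that the algorithm of Theorem~\ref{thm:upper} satisfies
\[
  \E R_n\lesssim\Bigl(b^{\frac{d}{2\alpha+d}}(\nu_\star n)^{\frac{\alpha+d}{2\alpha+d}}+b^{C}\Bigr)\log^3(bn).
\]
Conversely, if $|z|\le cb$ and $\rV(z)n\ge b^{d/\alpha}$, then every algorithm has a Bernoulli instance with $|z_\star-z|\le1$ and $\E R_n\gtrsim b^{\frac{d}{2\alpha+d}}(\rV(z)n)^{\frac{\alpha+d}{2\alpha+d}}$.
\end{corollary}

This is the rate for Gaussian noise \citep{scarlett2017}, evaluated at the effective horizon $\nu_\star n$. The additive term is polynomial in $b$.

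\begin{thebibliography}{99}\small
\bibitem[Abeille et~al.(2021)]{abeille2021} M. Abeille, L. Faury and C. Calauz\`enes. Instance-wise minimax-optimal algorithms for logistic bandits. In \emph{AISTATS}, 2021.
\bibitem[Akhavan et~al.(2025)]{akhavan2025} A. Akhavan, A. Shidani, A. Ayoub and D. Janz. A dimension-free Bernstein-type inequality for self-normalised martingales. arXiv preprint, 2025.
\bibitem[Bakhtiari et~al.(2025)]{bakhtiari2025} A. Bakhtiari, A. Ayoub, S. Robertson, D. Janz and Cs. Szepesv\'ari. Eluder dimension: localise it! In \emph{NeurIPS}, 2025. Corrected version, arXiv:2601.09825.
\bibitem[Ben Yahmed et~al.(2026)]{benyahmed2026} A. Ben Yahmed, M. Abeille and C. Calauz\`enes. On the complexity of preference-based bandits. arXiv:2609.39351, 2026.
\bibitem[Brascamp and Lieb(1976)]{brascamp1976} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{Journal of Functional Analysis}, 22, 1976.
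\bibitem[Chen et~al.(2024)]{chen2024} F. Chen, D. J. Foster, Y. Han, J. Qian, A. Rakhlin and Y. Xu. Assouad, Fano, and Le Cam with interaction: a unifying lower bound framework and characterization for bandit learnability. In \emph{NeurIPS}, 2024.
\bibitem[DeGroot(1959)]{degroot1959} M. H. DeGroot. Unbiased sequential estimation for binomial populations. \emph{Annals of Mathematical Statistics}, 30, 1959.
\bibitem[Dong et~al.(2019)]{dong2019} S. Dong, T. Ma and B. Van Roy. On the performance of Thompson sampling on logistic bandits. In \emph{COLT}, 2019.
\bibitem[Dupont and Scott(1980)]{dupont1980} T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. \emph{Mathematics of Computation}, 34, 1980.
\bibitem[Faury et~al.(2020)]{faury2020} L. Faury, M. Abeille, C. Calauz\`enes and O. Fercoq. Improved optimistic algorithms for logistic bandits. In \emph{ICML}, 2020.
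\bibitem[Faury et~al.(2022)]{faury2022} L. Faury, M. Abeille, K.-S. Jun and C. Calauz\`enes. Jointly efficient and optimal algorithms for logistic bandits. In \emph{AISTATS}, 2022.
\bibitem[Filippi et~al.(2010)]{filippi2010} S. Filippi, O. Capp\'e, A. Garivier and Cs. Szepesv\'ari. Parametric bandits: the generalized linear case. In \emph{NeurIPS}, 2010.
\bibitem[Hanneke and Wang(2025)]{hanneke2025} S. Hanneke and K. Wang. A complete characterization of learnability for stochastic noisy bandits. In \emph{ALT}, 2025.
\bibitem[Huber(2017)]{huber2017} M. Huber. A Bernoulli mean estimate with known relative error distribution. \emph{Random Structures \& Algorithms}, 50, 2017.
\bibitem[Janz(2026)]{janz2026} D. Janz. Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874, 2026.
\bibitem[Kayal et~al.(2025)]{kayal2025} A. Kayal, S. Vakili, L. Toni, D. Shiu and A. Bernacchia. Bayesian optimization from human feedback: near-optimal regret bounds. In \emph{ICML}, 2025.
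\bibitem[Lee et~al.(2024)]{lee2024} J. Lee, S.-Y. Yun and K.-S. Jun. A unified confidence sequence for generalized linear models, with applications to bandits. In \emph{NeurIPS}, 2024.
\bibitem[Li and Scarlett(2022)]{li2022} Z. Li and J. Scarlett. Gaussian process bandit optimization with few batches. In \emph{AISTATS}, 2022.
\bibitem[Mason et~al.(2022)]{mason2022} B. Mason, K.-S. Jun and L. Jain. An experimental design approach for regret minimization in logistic bandits. In \emph{AAAI}, 2022.
\bibitem[Mendo(2025)]{mendo2025} L. Mendo. Estimating odds and log odds with guaranteed accuracy. \emph{Statistical Papers}, 2025.
\bibitem[Metelli et~al.(2025)]{metelli2025} A. M. Metelli, S. Drago and M. Mussi. Generalized kernelized bandits: a novel self-normalized Bernstein-like dimension-free inequality and regret bounds. arXiv:2508.01681, 2025.
\bibitem[Minty(1962)]{minty1962} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal}, 29, 1962.
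\bibitem[Rajaraman et~al.(2024)]{rajaraman2024} N. Rajaraman, Y. Han, J. Jiao and K. Ramchandran. Statistical complexity and optimal algorithms for nonlinear ridge bandits. \emph{Annals of Statistics}, 52, 2024.
\bibitem[Russo and Van Roy(2013)]{russo2013} D. Russo and B. Van Roy. Eluder dimension and the sample complexity of optimistic exploration. In \emph{NeurIPS}, 2013.
\bibitem[Scarlett et~al.(2017)]{scarlett2017} J. Scarlett, I. Bogunovic and V. Cevher. Lower bounds on regret for noisy Gaussian process bandit optimization. In \emph{COLT}, 2017.
\bibitem[Valko et~al.(2013)]{valko2013} M. Valko, N. Korda, R. Munos, I. Flaounas and N. Cristianini. Finite-time analysis of kernelised contextual bandits. In \emph{UAI}, 2013.
\bibitem[Wendland(2004)]{wendland2004} H. Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2004.
\end{thebibliography}

\appendix

\section{Search and elimination (proof of Theorem~\ref{thm:upper})}\label{app:upper}

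In all appendices we use freely that $\log\mu$ and $\log\rV$ are $1$-Lipschitz, and that $\rV$ is even.

\paragraph{Fitting.} To \emph{fit} a design $x_1,\dots,x_m$ at accuracy $\eps$, make
\[
  N=\bigl\lceil384\,\eps^{-2}(\min\{m,\log K\}+\log n)\bigr\rceil
\]
latent draws at each $x_i$, and call their average $\bar Z_i$. For each arm $x$ that is $\eps$-covered by the design, set $\hat z(x)=\sum_i\ip{x}{W^{-1}x_i}\bar Z_i$. The fit is \emph{accurate} if $|\hat z(x)-\ip{f^\star}{x}|\le\eps$ for all these arms.

\begin{lemma}[Accuracy]\label{lem:fit}
Conditionally on the history before it starts, a fit is accurate with probability at least $1-2n^{-3}$.
\end{lemma}

\begin{proof}
For a covered arm $x$, put $v=W^{-1}x$ and $w_i=\ip v{x_i}$. Then
\[
  x=\sum_iw_ix_i+\eta^2v\qquad\text{and}\qquad \norm w^2+\eta^2\norm v^2=\ip xv\le1 .
\]
With $\bar\xi_i=\bar Z_i-\ip{f^\star}{x_i}$, the error of $\hat z(x)$ is therefore at most $|\ip w{\bar\xi}|+\eta b=|\ip w{\bar\xi}|+\eps/2$.

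By Lemma~\ref{lem:latent}, a fixed $w\in\R^m$ with $\norm w\le1$ satisfies $\E e^{t\ip w{\bar\xi}}\le e^{2t^2/N}$ for $|t|\le N/2$. Taking $t=\pm N\eps/16$ gives
\[
  \bP\bigl(|\ip w{\bar\xi}|>\eps/4\bigr)\le2e^{-N\eps^2/128}\le2n^{-3}e^{-3\min\{m,\log K\}} .
\]
If $\log K\le m$, take a union bound over the arms. Otherwise take one over a $1/2$-net of the unit sphere of $\R^m$ with at most $5^m$ points, which gives $\norm{\bar\xi}\le\eps/2$.
\end{proof}

\paragraph{The algorithm.} Let $q(z)=\mu(z)/S_\cX(z)$, the minimum of $q(\cU,z)$ over the sets in the definition of $S_\cX$. This function is nondecreasing, takes values in $(0,1]$, and equals $1$ for $z>b$.

\emph{Stage 1.} For levels $j=0,1,\dots$, let $z_j$ be the least integer that is at least $-b-2$ and satisfies $q(z_j)\ge2^{-j}$. Let $L_j=2^j\lceil3\log n\rceil$. Start from the empty design and proceed as follows.
\begin{enumerate}[nosep]
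  \item While the set $\cU$ of arms not $\frac12$-covered by the design is nonempty, make an \emph{attempt}: pull arms drawn independently from a distribution attaining $q(\cU,z_j)$, until one pays $1$ or $L_j$ pulls have been made. If an arm pays, append it to the design. If none does, the attempt \emph{fails} and the loop ends.
  \item Fit the design at accuracy $\frac12$.
  \item If $\cU$ is empty, or some covered arm has $\hat z(x)\ge z_j+\frac12$, end the stage. In that case let $\cA_1$ be the set of covered arms with $\hat z(x)\ge\max\hat z-1$. Otherwise move to the next level.
\end{enumerate}

\emph{Stage 2.} Write $\eps_k=2^{-k}$. For phases $k=2,3,\dots$, start from the empty design, and append arms of $\cA_{k-1}$ that are not yet $\eps_k$-covered until there are none. Fit at accuracy $\eps_k$ and set
\[
  \cA_k=\bigl\{x\in\cA_{k-1}\colon\hat z(x)\ge\max_{\cA_{k-1}}\hat z-2\eps_k\bigr\}.
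\]
If a single arm remains, pull it from then on.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We let the algorithm run indefinitely, with $R_n$ counting its first $n$ pulls. The \emph{gap} of $x$ is $z_\star-\ip{f^\star}{x}$. Let $j_\star\ge0$ be the least integer with $2^{-j_\star}\le\max\{q(z_\star-2),\mu_{\min}\}$, so that
\begin{equation}\label{eq:jstar}
  \mu_\star2^{j_\star}\le2e^2S_\star .
\end{equation}
Let $k_0\ge1$ satisfy $\eps\le\eps_{k_0}<2\eps$. Since $R_n\le\mu_\star n$, the theorem is trivial if $2^{j_\star}>n$, if $D(1/2)>n$ or if $\eps<1/n$. Assume that none of these holds.

\emph{The good event.} Let $G$ be the event that
\begin{itemize}[nosep]
  \item all fits at levels $j\le j_\star$ and in phases $k\le k_0$ are accurate, and
  \item at each level $j\le j_\star$, no attempt fails whose pulls have success probability at least $2^{-j}$.
\end{itemize}
There are at most $2n$ such fits. Each level has at most $D(1/2)$ attempts, so there are at most $n^2$ such attempts. Each of them fails with conditional probability at most $(1-2^{-j})^{L_j}\le n^{-3}$. By Lemma~\ref{lem:fit}, $\bP(G)\ge1-3/n$.

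Work on $G$. At a level $j\le j_\star$ with $z_j\le z_\star$, any attempt with $x^\star\in\cU$ has success probability at least $q(z_j)\ge2^{-j}$ per pull. Hence
\begin{equation}\label{eq:covered}
  \text{if $j\le j_\star$ and $z_j\le z_\star$, then $x^\star$ is covered when the loop of level $j$ ends.}
\end{equation}
We claim that Stage 1 ends by level $j_\star$. If $2^{-j_\star}\le\mu_{\min}$, no attempt fails at that level, so $\cU$ becomes empty. Otherwise $q(\lfloor z_\star\rfloor-1)\ge q(z_\star-2)\ge2^{-j_\star}$, and so $z_{j_\star}\le z_\star-1$. Then $x^\star$ is covered by \eqref{eq:covered}, and $\hat z(x^\star)\ge z_{j_\star}+\frac12$. This proves the claim.

When the stage ends, at level $j$ say, either $\cU$ is empty or accuracy gives $z_\star\ge z_j$. In both cases $x^\star$ is covered. Accuracy and induction now show that, for $1\le k\le k_0$,
\begin{equation}\label{eq:gaps}
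  x^\star\in\cA_k\qquad\text{and}\qquad\text{every arm in $\cA_k$ has gap at most $4\eps_k$.}
\end{equation}

\emph{Regret of Stage 1.} We bound the expected regret of levels $0,\dots,j_\star$ without conditioning on $G$. The attempts at level $j$ use at most $D(1/2)L_j$ pulls, each with regret at most $\mu_\star$. A pull of $x$ in an attempt adds $x$ to the design with conditional probability $p=p(x)$. By Lemma~\ref{lem:latent}, each later latent draw at $x$ has expected regret at most $(\mu_\star-p)/(p(1-p))$, and
\[
  p\cdot\frac{\mu_\star-p}{p(1-p)}=\frac{\mu_\star-p}{1-p}\le\mu_\star .
\]
The number of draws per design point is always at most some deterministic $\bar N\lesssim\Lambda(1/2)/D(1/2)$. Summing over the pulls of the attempts, level $j$ has expected regret at most $(1+\bar N)\mu_\star D(1/2)L_j$. By \eqref{eq:jstar}, the sum over $j\le j_\star$ is $\lesssim S_\star\Lambda(1/2)\log n$.

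\emph{Regret of Stage 2.} An arm $x$ with gap $g\le2$ satisfies
\begin{equation}\label{eq:local}
  \mu_\star-p(x)\le e^2g\min\{\nu_\star,\rV(\ip{f^\star}{x})\}.
\end{equation}
For $2\le k\le k_0$, let $G_k$ be the event that phase $k$ is reached and all arms in $\cA_{k-1}$ have gap at most $8\eps_k$. This event is determined before the phase starts. On it, each latent draw of the phase has conditional expected regret at most $8e^2\eps_k$, by \eqref{eq:local} and Lemma~\ref{lem:latent}. The phase makes $\lesssim\Lambda(\eps_k)/\eps_k^2$ draws. The expected regret of phase $k$ on $G_k$, summed over $k\le k_0$, is therefore
\[
  \lesssim\sum_{k\le k_0}\Lambda(\eps_k)/\eps_k\lesssim\Lambda(\eps)/\eps .
\]
On $G$, by \eqref{eq:gaps}, the event $G_k$ holds for every phase $k\le k_0$ that is reached. By \eqref{eq:gaps} and \eqref{eq:local}, every remaining pull then has regret at most $8e^2\nu_\star\eps$. Finally, the complement of $G$ contributes at most $3$ to $\E R_n$. Adding the four contributions gives the theorem.
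\end{proof}

The proof used only that $q$ is nondecreasing with values in $(0,1]$, that it equals $1$ above $b$, and that the sampling distributions guarantee success probability $q(z_j)$. We may therefore run the algorithm with the least-norm distribution and the function on the right of \eqref{eq:yield} below. The theorem then holds with $S_\cX$ replaced by the bound in Proposition~\ref{prop:search}(i).

\section{Bounds on the search number (proof of Proposition~\ref{prop:search})}\label{app:search}

Write $\phi(t)=\min\{1,e^t\}$, so that $\phi/2\le\mu\le\phi$. Fix a set $\cU$ as in the definition of $S_\cX$. Call $f$ \emph{admissible} if $\norm f\le b$ and $\max_{x\in\cU}\ip fx\ge z$.

\begin{proof}[Proof of parts (i)--(iii)]
Let $\psi(t)=e^t$ for $t\le-\log(4b)$, and continue $\psi$ along its tangent line to the right of that point. Then $\psi$ is convex and increasing, and $\min\{e^t,1/(4b)\}\le\psi(t)\le e^t$. Also $\psi(b)=(1+b+\log4b)/(4b)\le1$, so $\psi\le\phi$ on $(-\infty,b]$. Let $\pi$ be a distribution on $\cU$ whose mean has least norm. For admissible $f$, Jensen's inequality and \eqref{eq:minnorm} give
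\begin{equation}\label{eq:yield}
  \int\mu(\ip fx)\,\pi(dx)\ge\frac12\psi\Bigl(\frac{z-b}2\Bigr)\ge\frac12\min\Bigl\{e^{(z-b)/2},\frac1{4b}\Bigr\}.
\end{equation}
Part (i) follows from the identity
\begin{equation}\label{eq:identity}
  \mu(z)e^{(b-z)/2}=\sqrt{\kappa\rV(z)} .
\end{equation}
In (ii), $\cU$ is symmetric, and the uniform distribution on any pair $\{x,-x\}\subset\cU$ has success probability $1/2$. In (iii), take the uniform distribution on a maximal subset of $\cU$ with pairwise distances above $1/b$. For admissible $f$, this subset contains an arm with logit at least $z-1$, so $q(\cU,z)\ge\mu(z)/(eP)$.
\end{proof}

Part (iv) needs some facts about the sphere.

\begin{lemma}[Spherical averages]\label{lem:sphere}
Let $\lambda>0$.
\begin{enumerate}[label=(\alph*),nosep]
  \item If $w,w'$ are independent and identically distributed unit vectors in $\R^m$, then $\E e^{\lambda(\ip w{w'}-1)}\ge h_m(\lambda)$.
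  \item If $w$ is uniform on an arc of a great circle of length $\ell$ and $w'$ is a fixed unit vector, then $\E e^{\lambda(\ip w{w'}-1)}\le\pi^{3/2}/(\ell\sqrt\lambda)$.
  \item If $m\ge3$ and $t\ge1$, then $h_m(t\lambda)\ge t^{-(m-1)/2}h_m(\lambda)$.
  \item If $m\ge3$, then $h_m(\lambda)\ge e^{-1}\min\{1,\lambda^{-1/2}\}\,h_{m-1}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $e^{\lambda(\ip w{w'}-1)}$ is positive semidefinite, and its integral in one variable against the uniform measure is the constant $h_m(\lambda)$. Expand its quadratic form at the difference between the law of $w$ and the uniform measure.

(b) On the great circle, $\ip w{w'}=a\cos\vartheta$ for some $a\in[0,1]$ and an angular coordinate $\vartheta\in[-\pi,\pi]$. Now use $1-a\cos\vartheta\ge\vartheta^2/\pi^2$ and integrate over $\R$.

(c) The density of $1-U_1$ at $s\in[0,2]$ is proportional to $(s(2-s))^{(m-3)/2}$. Substitute $s/t$ for $s$ in the integral defining $h_m(t\lambda)$, and use $2-s/t\ge2-s$.

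(d) Write $U=(\sqrt{1-H^2}\,U',H)$, with $U'$ uniform on the unit sphere of $\R^{m-1}$ and independent of $H$. Then $U_1\ge U_1'-H^2$, so $h_m(\lambda)\ge h_{m-1}(\lambda)\E e^{-\lambda H^2}$. The density of $|H|$ is nonincreasing on $[0,1]$, so $\bP(|H|\le\lambda^{-1/2})\ge\min\{1,\lambda^{-1/2}\}$.
\end{proof}

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $(x,y)$ be a finitely supported random pair of unit vectors in $\R^d$, $d\ge3$, with $\ip xy\ge0$. If $(x',y')$ is an independent copy, then
\[
  \E\,\phi(b\ip x{y'})\gtrsim\frac{1}{d^{3/2}\sigma(d,b)} .
\]
\end{lemma}

\begin{proof}
Write $s=\ip xy$. One of the events $\{s\le1/2\}$ and $\{s>1/2\}$ has probability at least $1/2$. Conditioning both pairs on it costs a factor of at most $4$, so we assume that it holds surely. Put
\[
  M=\max\{\ip x{y'},\ip{x'}y\},\qquad\delta=\frac1{6d},\qquad\lambda=\Bigl(1+\frac1d\Bigr)\frac b2 .
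\]
By symmetry, $\E\phi(bM)\le2\E\phi(b\ip x{y'})$. We shall attach to each pair $(x,y)$ an arc $\mathcal I$ of a great circle, of length at least $\delta$, such that
\begin{equation}\label{eq:arcs}
  \phi(bM)\ge e^{\lambda(\ip w{w'}-1)}\qquad\text{for all $w\in\mathcal I$ and $w'\in\mathcal I'$.}
\end{equation}
This holds trivially when $M\ge0$.

For $\vartheta\in(0,\pi/2)$, let $u_\pm=x\cos\vartheta\pm y\sin\vartheta$ and $w_\vartheta=u_+/\norm{u_+}$. Note that $\norm{u_\pm}^2=1\pm s\sin2\vartheta$. Define $u'_\pm$ and $w'_{\vartheta'}$ in the same way from $(x',y')$ and an angle $\vartheta'$, and let $t=\ip{w_\vartheta}{w'_{\vartheta'}}$. Then
\begin{equation}\label{eq:minty}
\begin{aligned}
  2\sin(\vartheta+\vartheta')M
  &\ge2\cos\vartheta\sin\vartheta'\ip x{y'}+2\sin\vartheta\cos\vartheta'\ip y{x'}
   =\ip{u_+}{u'_+}-\ip{u_-}{u'_-}\\
  &\ge\norm{u_+}\norm{u'_+}\,t-\norm{u_-}\norm{u'_-}\ \ge\ t-1 .
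\end{aligned}
\end{equation}
The last inequality is affine in $t$. It holds at $t=1$ because $\norm{u_+}\norm{u_+'}\ge1\ge\norm{u_-}\norm{u_-'}$, and at $t=-1$ by the Cauchy--Schwarz inequality.

\emph{The case $s\le1/2$.} Take $\mathcal I=\{w_\vartheta\colon|\vartheta-\pi/4|\le\delta\}$. The point $w_\vartheta$ moves along a great circle at speed $\sqrt{1-s^2}/(1+s\sin2\vartheta)\ge1/2$, so $\mathcal I$ has length at least $\delta$. If $M<0$, then \eqref{eq:minty} gives $2\cos(2\delta)M\ge t-1$. Since $1/\cos(2\delta)\le1+1/d$, this implies \eqref{eq:arcs}.

\emph{The case $s>1/2$.} Take any arc of length $2\delta$ centred at $w_{\pi/4}$, and let $t_0=\ip{w_{\pi/4}}{w'_{\pi/4}}$. If $t_0\ge1/3$, the second line of \eqref{eq:minty} gives $2M\ge\frac32\cdot\frac13-\frac12=0$. If $t_0<1/3$, then for $w\in\mathcal I$ and $w'\in\mathcal I'$,
\[
  1-\ip w{w'}\ge1-t_0-2\delta\ge(1-3\delta)(1-t_0).
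\]
Together with $2M\ge t_0-1$ and $1/(1-3\delta)\le1+1/d$, this implies \eqref{eq:arcs}.

Given the two pairs, draw $w$ and $w'$ independently and uniformly from $\mathcal I$ and $\mathcal I'$. Unconditionally, they are independent and identically distributed. Let $\lambda_0=b/(2d)$. By Lemma~\ref{lem:sphere}(a), then \eqref{eq:arcs}, and then Lemma~\ref{lem:sphere}(b) applied conditionally on the pairs and on $w'$,
\[
  h_d(\lambda+\lambda_0)\le\E\bigl[\phi(bM)\,e^{\lambda_0(\ip w{w'}-1)}\bigr]\le\frac{\pi^{3/2}}{\delta\sqrt{\lambda_0}}\,\E\phi(bM)\lesssim\frac{d^{3/2}}{\sqrt b}\,\E\phi(bM).
\]
Since $\lambda+\lambda_0=(1+2/d)b/2$, parts (c) and (d) of the same lemma give $h_d(\lambda+\lambda_0)\ge e^{-2}b^{-1/2}h_{d-1}(b/2)$. The result follows.
\end{proof}

\begin{proof}[Proof of part (iv)]
For $z\ge0$ we have $S(\cU,z)\le2S(\cU,0)$, so assume that $z=-\zeta\le0$. If no $f$ is admissible, then $S(\cU,z)\le1$. If $\cU$ contains an arm of norm at most $1/b$, then $q(\cU,z)\ge\mu(-1)$ and $S(\cU,z)\le2$. We exclude these two cases.

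By the minimax theorem, $q(\cU,z)$ is the infimum of $\max_{x\in\cU}\E\mu(\ip fx)$ over finitely supported random admissible $f$. Fix such an $f$, and choose $x=x(f)\in\cU$ with $\ip fx\ge-\zeta$. Divide $(1/b,1]$ into $J=\lceil2(1+\zeta)\log(eb)\rceil$ intervals, the endpoints of each having ratio at most $1+1/(1+\zeta)$. One of them contains $\norm x$ with probability at least $1/J$. From now on, let $(f,x)$ and $(f',x')$ be independent and conditioned on this event. The maximum above is then at least $J^{-1}\E\mu(\ip{f'}x)$.

Put $g=f+\ip fx_-\,x/\norm x^2$, and define $g'$ likewise. Thus $g$ is either $f$ or the projection of $f$ onto $x^\perp$, so $\norm g\le b$ and $\ip gx\ge0$. Moreover,
\[
  \ip{f'}x\ge\ip{g'}x-\zeta\frac{\norm x}{\norm{x'}}\ge\ip{g'}x-\zeta-1 .
\]
Let $\hat x=x/\norm x$ and $y=g/\norm g$, with $y=\hat x$ if $g=0$. Scaling a negative inner product up makes it smaller, so $\phi(\ip{g'}x)\ge\phi(b\ip{\hat x}{y'})$. By Lemma~\ref{lem:decouple},
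\[
  \E\mu(\ip{f'}x)\ge\tfrac12e^{-\zeta-1}\,\E\phi(b\ip{\hat x}{y'})\gtrsim\frac{e^{-\zeta}}{d^{3/2}\sigma(d,b)} .
\]
Since $\mu(z)\le e^{-\zeta}$, we conclude that $S(\cU,z)\lesssim Jd^{3/2}\sigma(d,b)$.
\end{proof}

\section{Lower bounds (proof of Theorem~\ref{thm:lower})}\label{app:lower}

\begin{proof}[Proof of part (a)]
Write $q=q(\cU,z)$, so that $q\le\mu(z)/8$. Let $m=\min\{n,\lfloor1/(4q)\rfloor\}\ge\min\{n,1/(8q)\}$. Let $X^0_1,\dots,X^0_m$ be the arms that the algorithm selects when all rewards are $0$, and let $\pi$ be the average of their laws. By the definition of $q$, there is an $f^\star$ with $\norm{f^\star}\le b$, $z_\star\ge z$ and $\sum_{t\le m}\E p(X_t^0)\le2mq$.

Run the algorithm on $f^\star$ with the same internal randomness. On the event $E_t$ that all rewards before round $t$ are $0$, we have $X_t=X_t^0$. Hence $\bP(E_t)\ge1-2mq\ge1/2$ for $t\le m$, and
\[
  \E R_n\ge\sum_{t\le m}\bigl(\mu(z)\bP(E_t)-\E p(X^0_t)\bigr)\ge\frac{m\mu(z)}2-2mq\ge\frac{m\mu(z)}4 .\qedhere
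\]
\end{proof}

Parts (b) and (c) share a construction. Let $m=d-1$, and take $a\in\R$ and $r>0$ with $|a|+r\le b$ and $s:=r/\sqrt m\le1$. Put $c_1=\sqrt{|a|/(|a|+r)}$ and $c_2=\sqrt{r/(|a|+r)}$. The arms are the vectors $(c_1,c_2u)$ with $u$ on the unit sphere of $\R^m$. The parameter is
\[
  f^\star=(-a/c_1,\ \theta/c_2),\qquad\theta\in\R^m,\quad\norm\theta\le r,
\]
with first coordinate $0$ if $a=0$. Then $\norm{f^\star}\le|a|+r\le b$, the arm $u$ has logit $\ip\theta u-a$, and $z_\star=\norm\theta-a$. Give $\theta$ the law $N(0,s^2I)$ conditioned on $\norm\theta\le r$. Let $u_t$ be the arm in round $t$, and let $\bar\theta_t$ be the posterior mean after $t$ rounds, so that $\bar\theta_0=0$.

We use the following case of the inequality of \citet{brascamp1976}. If a probability density on a convex set is $e^{-\norm\theta^2/(2s^2)}$ times a log-concave function, then
\begin{equation}\label{eq:poincare}
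  \Var F(\theta)\le s^2\,\E\norm{\nabla F(\theta)}^2\qquad\text{for smooth $F$.}
\end{equation}
Exponential tilts of such a density are of the same form. Applying \eqref{eq:poincare} to them bounds the second derivative of the cumulant generating function, and so $\E e^{\ip v{\theta-\E\theta}}\le e^{s^2\norm v^2/2}$ for all $v$. The logistic likelihood is log-concave in $\theta$, so both bounds hold for every posterior.

\begin{lemma}[The posterior mean moves slowly]\label{lem:slow}
There is a universal $c_0>0$ such that
\[
  \bP\Bigl(\norm{\bar\theta_t}>\frac{\min\{1,r\}}{100}\Bigr)\le\frac1{100}
  \qquad\text{for all}\qquad t\le T:=\frac{c_0m^2\min\{1,r^2\}}{r^4\rV(a)} .
\]
\end{lemma}

\begin{proof}
Condition on the first $t-1$ rounds and on $u_t=u$, and suppose that $\norm{\bar\theta_{t-1}}\le1$. Write $p=\mu(\ip\theta u-a)$ and $\bar p=\E p$. By Bayes' rule,
\[
  \bar\theta_t-\bar\theta_{t-1}=\frac{Y_t-\bar p}{\bar p(1-\bar p)}\Cov(\theta,p),
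  \qquad\text{so}\qquad
  \E\norm{\bar\theta_t-\bar\theta_{t-1}}^2=\frac{\norm{\Cov(\theta,p)}^2}{\bar p(1-\bar p)} .
\]
By the Cauchy--Schwarz inequality and two uses of \eqref{eq:poincare},
\[
  \norm{\Cov(\theta,p)}^2\le s^2\Var p\le s^4\,\E\,\rV(\ip\theta u-a)^2\le s^4\rV(a)^2\,\E e^{2|\ip\theta u|}\le2e^4s^4\rV(a)^2 .
\]
By Jensen's inequality, $\bar p(1-\bar p)\ge\E\,p(1-p)\ge\rV(a)e^{-\E|\ip\theta u|}\ge e^{-2}\rV(a)$. The conditional second moment of the increment is thus at most $2e^6s^4\rV(a)$.

Now remove the conditioning, and let $\tau$ be the first time at which $\norm{\bar\theta_\tau}>\min\{1,r\}/100$. The posterior means form a martingale, so $\E\norm{\bar\theta_{t\wedge\tau}}^2\le2e^6s^4\rV(a)\,t$. Markov's inequality gives the claim with $c_0=10^{-6}/(2e^6)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $a=-z$ and $r^2=\min\{1,c_0m^2/(n\rV(z))\}$, so that $T\ge n$ and $z_\star\in[z,z+1]$. All logits lie within $1$ of $z$, so the regret of round $t$ is at least $e^{-1}\rV(z)(\norm\theta-\ip\theta{u_t})$. By Lemma~\ref{lem:slow},
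\[
  \E\ip\theta{u_t}\le\E\norm{\bar\theta_{t-1}}\le r/50 .
\]
The density of $\norm\theta/r$ on $[0,1]$ is proportional to $v^{m-1}e^{-mv^2/2}$. The substitution $v\mapsto2v$ shows that $[0,1/2]$ has at least $(2e^{-3/32})^m\ge3$ times the mass of $[0,1/4]$. Hence $\bP(\norm\theta>r/4)\ge2/3$ and $\E\norm\theta\ge r/6$. The regret averaged over the prior is therefore $\gtrsim n\rV(z)r$, as required.
\end{proof}

\begin{proof}[Proof of part (c)]
Take $a=(b-z)/2\ge0$ and $r=(b+z)/2\in[2,b]$. Then $r-a=z$ and $s\le1/20$. For a standard Gaussian vector $\mathsf g$ in $\R^m$,
\[
  \bP(\norm{\mathsf g}^2\le m)\ge\tfrac12
  \qquad\text{and}\qquad
  \E(\norm{\mathsf g}-\sqrt m)^2\le\frac{\Var\norm{\mathsf g}^2}{m}=2 .
\]
It follows that $\bP(\norm\theta<r-1)\le4s^2\le1/100$. For $t\le T+1$, Lemma~\ref{lem:slow} and Chebyshev's inequality under the posterior give
\[
  \bP(\ip\theta{u_t}>1/2)\le\frac1{100}+\frac{s^2}{0.49^2}\le\frac3{100}.
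\]
So with probability at least $0.9$, we have $z_\star\in[z-1,z]$ and the regret of round $t$ is at least $\mu(z-1)-\mu(\frac12-a)$. Since $z-1\ge1-a$, $a\ge0$ and $\log\mu$ is concave,
\[
  \frac{\mu(\frac12-a)}{\mu(z-1)}\le\frac{\mu(\frac12-a)}{\mu(1-a)}\le\frac{\mu(\frac12)}{\mu(1)}<1 .
\]
That regret is therefore $\gtrsim\mu(z)$. Summing over $t\le\min\{n,T+1\}$, some $\theta$ with $z_\star\in[z-1,z]$ has $\E R_n\gtrsim\mu(z)\min\{n,T\}$. Finally, $T\gtrsim b^{-4}d^2e^{a}$, and $\mu(z)e^a=\sqrt{\kappa\rV(z)}$ by \eqref{eq:identity}.
\end{proof}

\section{The minimax rate (proof of Theorem~\ref{thm:minimax})}\label{app:minimax}

Adding an uncovered arm to a design more than doubles $\det(\eta^{-2}W)$. So if no term of $x_1,\dots,x_m$ is $\eps$-covered by its predecessors, then
\begin{equation}\label{eq:doubling}
  m\log2\le2\gamma\Bigl(\eta^{-2}\sum_{i=1}^mx_i\otimes x_i\Bigr).
\end{equation}

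\begin{lemma}[Design dimension]\label{lem:dimension}
If every arm is within $\eps/(4b)$ of a fixed subspace of dimension $M\ge1$, then $D(\eps)\lesssim M\log(b/\eps)$.
\end{lemma}

\begin{proof}
The Gram matrix of a sequence as in \eqref{eq:doubling} is the sum of the Gram matrix of its projections onto the subspace and that of its residuals. The first has rank at most $M$ and trace at most $m$. The second has trace at most $m\eta^2/4$. Since $\gamma$ is subadditive,
\[
  m\log2\le M\log\Bigl(1+\frac{m}{M\eta^2}\Bigr)+\frac m4 .
\]
As $\eta\le1/4$, this implies $m/M\lesssim\log(1/\eta)\lesssim\log(b/\eps)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Write $\sigma=\sigma(d,b)$. We may assume that $d\sqrt n+d^2\sigma\le n$. Parts (a) and (b) of Lemma~\ref{lem:sphere}, applied to the uniform measure on a great circle, give $\sigma\gtrsim\sqrt b$. Hence $\log(eb)\lesssim\log n$.

Pass to a net and apply Theorem~\ref{thm:upper} with $\eps=\min\{1/2,d/\sqrt n\}$. By Lemma~\ref{lem:dimension}, $\Lambda(\eps)\lesssim d^2\log^2n$, and so
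\[
  \E R_n\lesssim d\sqrt n\log^2n+S_\star d^2\log^3n .
\]
If $z_\star<-\log n$, the regret is at most $1$. Otherwise it suffices to show that $S_\star\lesssim\sigma\log^5n$. For $d\le25\log^2n$, this is Proposition~\ref{prop:search}(iv).

For $d>25\log^2n$, let $b'=\min\{b,\sqrt d\}$. Since $\sigma(d,\cdot)$ is increasing, \eqref{eq:sigma} gives $n\ge\sigma\ge e^{b'/2-1}$. Thus $b'\le2\log n+2<\sqrt d$, which forces $b'=b$. Proposition~\ref{prop:search}(i) now gives $S_\star\lesssim e^{b/2}\lesssim\sigma$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Theorem~\ref{thm:lower}(b) with $z=0$ gives $\mathfrak R_n(d,b)\gtrsim\min\{n,d\sqrt n\}$. It remains to prove that
\begin{equation}\label{eq:remaining}
  \mathfrak R_n(d,b)\gtrsim\min\{n,d^2\sigma\}/\log^4n .
\end{equation}
If $\sigma\le16$, this follows from $\min\{n,d^2\}\le\min\{n,d\sqrt n\}$. Assume that $\sigma>16$, so that $b>4$ by \eqref{eq:sigma}. Let $b'=\min\{b,4+2\log n\}$.

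Suppose first that $d<400b'^2+1$, so that $d^2\lesssim\log^4n$. Let $\cU$ consist of the arms $(1,u)/\sqrt2$, with $u$ on the unit sphere of $\R^{d-1}$. For a unit vector $v$, the parameter $b(-1,v)/\sqrt2$ gives the arm $u$ the logit $\frac b2(\ip uv-1)$, whose maximum is $0$. Averaging over uniform $v$ and using $\mu(t)\le e^t$ shows that $q(\cU,0)\le1/\sigma$. Thus $S(\cU,0)\ge\sigma/2\ge8$. Theorem~\ref{thm:lower}(a) gives $\mathfrak R_n(d,b)\gtrsim\min\{n,\sigma\}$, and \eqref{eq:remaining} follows.

If $d\ge400b'^2+1$, apply Theorem~\ref{thm:lower}(c) with radius $b'$ and $z=0$. This gives
\[
  \mathfrak R_n(d,b)\gtrsim\min\{n,d^2e^{b'/2}\}/\log^4n .
\]
Since $e^{b'/2}\ge\min\{n,e^{b/2}\}\ge\min\{n,\sigma\}$, we again obtain \eqref{eq:remaining}.
\end{proof}

\section{Information gain and Mat\'ern kernels (proofs of Corollaries~\ref{cor:hilbert} and~\ref{cor:matern})}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
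The bound is trivial if $K=1$ or $\Lambda_\rho>n/80$. Otherwise take $\eps^2=\min\{1/4,\,5\Lambda_\rho/(\nu_\star n)\}$. Since $\nu_\star\le1/4$, we have $\eps^2\ge20\Gamma\rho/n$.

Suppose that $D(\eps)\ge m:=\lfloor3\Gamma\rfloor+1$, and take a sequence of length $m$ as in \eqref{eq:doubling}. Repeating each term $\lceil4\rho/\eps^2\rceil$ times produces at most $4\Gamma\cdot5\rho/\eps^2\le n$ arms. By \eqref{eq:doubling} and the definition of $\Gamma$, we get $\Gamma\ge\frac m2\log2>\Gamma$, a contradiction.

Hence $D(\eps)\le3\Gamma$ and $\Lambda(1/2)\le\Lambda(\eps)\lesssim\Lambda_\rho$. Now apply Theorem~\ref{thm:upper} with parts (i) and (ii) of Proposition~\ref{prop:search}, using $\rV(z_\star-2)\le e^2\nu_\star$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matern}]
Constants may depend on the kernel and on $d$. We use three standard facts. The space $\cH$ is the Sobolev space $H^{\alpha+d/2}([0,1]^d)$ with an equivalent norm \citep[Chapter~10]{wendland2004}. The map $t\mapsto\mathsf k(t,\cdot)$ is H\"older continuous. Finally, for $\ell\in(0,1]$, polynomial approximation on cubes of side about $\ell$ gives a bounded linear map $\Pi$ of rank $\lesssim\ell^{-d}$ with $\norm{g-\Pi g}_\infty\lesssim\ell^\alpha\norm g$ for all $g\in\cH$ \citep{dupont1980}.

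The functionals $g\mapsto(\Pi g)(t)$ span a subspace of dimension $\lesssim\ell^{-d}$, and every arm is within distance $\lesssim\ell^\alpha$ of it. By Lemma~\ref{lem:dimension}, $D(\eps)\lesssim(b/\eps)^{d/\alpha}\log(b/\eps)$. By H\"older continuity, there is a $1/(bn)$-net with $\log K\lesssim\log(bn)$, and Proposition~\ref{prop:search}(iii) bounds its search number by a constant times a power of $b$. The upper bound follows from Theorem~\ref{thm:upper} with
\[
  \eps=\min\bigl\{1/2,\ b^{\frac d{2\alpha+d}}(\nu_\star n)^{-\frac\alpha{2\alpha+d}}\bigr\}.
\]

For the lower bound we use the bump construction of \citet{scarlett2017}. Let $M=\lceil4(b^2\rV(z)n)^{d/(2\alpha+d)}\rceil$ and $\delta=cbM^{-\alpha/d}$, with $c\le1/4$ small. The constant function $z$ has norm at most $b/2$. Rescaling a smooth bump gives functions $g_1,\dots,g_M$ with disjoint supports, range $[0,\delta]$ and norm at most $b/2$. The assumption $\rV(z)n\ge b^{d/\alpha}$ ensures that $\delta\le1$.

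Under $f^\star=z$, the support of some $g_i$ is pulled at most $n/M\le n/4$ times in expectation. The relative entropy between the laws of the interaction under $z$ and under $z+g_i$ is thus at most
\[
  \frac nM\cdot\frac e2\rV(z)\delta^2\le\frac{ec^2}2\le\frac18 .
\]
By Pinsker's inequality, this support is pulled at most $n/2$ times in expectation under $z+g_i$. Every other pull has regret at least $e^{-1}\rV(z)\delta$. Hence $\E R_n\gtrsim n\rV(z)\delta$, which is the stated bound.
\end{proof}

\end{document}
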